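\documentclass[10pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pr}{Proposition}[section]
\newtheorem{Th}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[pr]{Definition}
\newtheorem{example}[pr]{Example}
\newtheorem{constr}[pr]{Construction}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cO}{{\mathcal O}}
\newcommand{\fQ}{{\mathfrak Q}}\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lp}{{\{p\}}}
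\newcommand{\op}{{\mathrm{op}}}
\newcommand{\lmod}{\text{-}\mathsf{Mod}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QCoh}{QCoh}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Twistor quantization via Lagrangian kernels]
{The canonical twistor quantization in characteristic $p$ via Lagrangian kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a restricted symplectic scheme in characteristic $p>2$. Bogdanova, Kubrak, Travkin and Vologodsky attached to $X$ a canonical sheaf of categories over $\bP^1$, whose fibers at $0$ and $\infty$ are the categories of quasi-coherent sheaves on $X$ and on its Frobenius twist. We give a short, self-contained proof of their theorem in its full generality. Morita theory for matrix algebras shows that a restricted Lagrangian has a unique normalized quantization over $\bP^1$. Applied to the diagonal, this gives the bimodules that glue the local categories, and uniqueness supplies all the cocycle conditions. The construction uses no loop groups, no formal gluing and no structure theory of the group of restricted symplectomorphisms.
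\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Plan}
Our goal is an elementary proof of the main theorem of \cite{bktv}. That theorem has a local form, \cite[Theorem 5.1]{bktv}, and a global form with eleven parts, stated in \cite[\S 1.7]{bktv}. We prove both.
\begin{itemize}
\item In Section \ref{ss:objects} we recall the objects involved.
\item In Section \ref{ss:statements} we state the two theorems.
\item In Section \ref{ss:method} we describe the proof, compare it with the original one, and say where its ideas come from.
\item In Section \ref{ss:conventions} we list the general facts that are used without proof.
\end{itemize}

\subsection{Restricted symplectic schemes and the reduced Weyl algebra}\label{ss:objects}
All schemes are over $\bF_p$, with $p>2$. An $S$-scheme $X$ is \textit{pseudo-smooth} if it is locally of finite type and $\Omega^1_X:=\Omega^1_{X/S}$ is locally free. Its \textit{reduced Frobenius twist} $X^\lp$ is the space $X$ with the structure sheaf $\cO_S\cdot\cO_X^p\subset\cO_X$. For smooth $X$ this is the usual twist $X^{(1)}$. A \textit{restricted symplectic structure} is a section $[\eta]$ of $\Omega^1_X/d\cO_X$ such that $\omega=d[\eta]$ is non-degenerate. We denote the rank of $\Omega^1_X$ by $2n$. A \textit{restricted Lagrangian} is a closed pseudo-smooth subscheme $Y\subset X$ such that $\Omega^1_Y$ has rank $n$ and $[\eta]|_Y=0$.

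Restricted structures were introduced by Bezrukavnikov and Kaledin \cite{bk}. Their basic example is the spectrum of
\[
A_0=\bF_p[x_1,\dots,x_n,y_1,\dots,y_n]/(x_i^p,y_i^p),\qquad \eta=\textstyle\sum_i y_i\,dx_i .
\]
Let $G_0$ be the affine group scheme of algebra automorphisms of $A_0$ that preserve $[\eta]$.

Let $h$ be the coordinate on $\bP^1$, put $t=h^{-1}$, and write $\bA^1_h$, $\bA^1_t$ for the two charts. Put $C=\bF_p[x_1,\dots,x_n]/(x_i^p)$ and $\partial_i=\partial/\partial x_i$. The \textit{twistor reduced Weyl algebra} is the sheaf of subalgebras
\[
\cA\subset \End(C)\otimes\cO_{\bP^1}
\]
which is the whole matrix algebra over $\bA^1_t$, and which over $\bA^1_h$ is the $\bF_p[h]$-algebra $A$ generated by the $x_i$ and the $y_i:=h\partial_i$. Its fiber at $0$ is $A_0$. The $h$-adic completion $A_h$ of $A$ is the local model for the Frobenius-constant quantizations of \cite{bk}.

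\subsection{Categorical twistor quantization}\label{ss:statements}
It is shown in \cite{bktv} that the action of $G_0$ on $A_0$ does not extend to the algebra $\cA$, but does extend to its sheaf of module categories.

\begin{Th}[{\cite[Theorem 5.1]{bktv}}]\label{th:action}
Let $H\to G_0$ be a homomorphism from an affine group scheme over $\bF_p$. There is an action of $H$ on $\cA\lmod$, with a trivialization over $\infty$, which induces the given action of $H$ on the center $A_0$ of $A_0\lmod$. The action together with its trivialization is unique up to a unique isomorphism.
\end{Th}

Twisting by the $G_0$-torsor of Darboux frames gives the sheaf of categories called $\QCoh_{\bP^{\mathsf{tw}}}$ in \cite{bktv}. We denote it by $\fQ$. The algebras $\cD_{Y,\bP^1}$ and $\cD_{X,[\eta]/h}$ in the next statement are recalled in Section \ref{ss:tdo}, and the formal quantization $\QCoh_h$ in Section \ref{ss:formal}.

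\begin{Th}[{\cite[\S 1.7]{bktv}}]\label{th:global}
Every restricted symplectic $S$-scheme $(X,[\eta])$ carries a natural quasi-coherent sheaf of abelian categories $\fQ=\fQ_{X,[\eta]}$ on $X^\lp\times\bP^1$, with the following properties.
\begin{enumerate}
\item \textup{(\'Etale functoriality).} The formation of $\fQ$ commutes with pull-back along \'etale maps, and with base change in $S$.
\item \textup{(Fiber over zero).} Over $X^\lp\times\{0\}$ one has $\fQ\simeq\cO_X\lmod$, with global sections $\QCoh(X)$.
\item \textup{(Formal disk).} Over $X^\lp\times\Spf\bF_p[[h]]$ one has $\fQ\simeq\QCoh_h$.
\item \textup{(Complement of zero).} Over $X^\lp\times\bA^1_t$ one has $\fQ\simeq\cD_{X,[\eta]/h}\lmod$.
\item \textup{(Cotangent bundles).} For $X=T^*Y$ with the Liouville form, $\fQ\simeq\cD_{Y,\bP^1}\lmod$.
\item \textup{(Fiber over infinity).} Over $X^\lp\times\{\infty\}$ one has $\fQ\simeq\cO_{X^\lp}\lmod$.
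\item \textup{(\'Etale local model).} There are an \'etale cover $j\colon U\to X^\lp$ and a map $q\colon U\to (T^*\bA^n)^\lp$ with $j^*\fQ\simeq q^*\cD_{\bA^n,\bP^1}\lmod$.
\item \textup{($\bG_m$-equivariance).} Let $\bG_m$ act on $X$ with $z^*[\eta]=z^a[\eta]$, and on $\bP^1$ by $z^*h=z^ah$. Then $\fQ$ descends to $[(X^\lp\times\bP^1)/\bG_m]$.
\item \textup{(Multiplicativity).} $\fQ_{X_1\times_SX_2,[\eta_1+\eta_2]}\simeq p_1^*\fQ_{X_1,[\eta_1]}\otimes p_2^*\fQ_{X_2,[\eta_2]}$.
\item \textup{(Duality).} $\fQ_{X,-[\eta]}\simeq\fQ_{X,[\eta]}^\vee\simeq\iota^*\fQ_{X,[\eta]}$, where $\iota^*h=-h$.
\item \textup{(Lagrangians).} A restricted Lagrangian $i\colon Y\hookrightarrow X$ determines a canonical object of $\fQ(Y^\lp\times\bP^1)$. Under \textup{(2)}, its direct image in $\fQ(X^\lp\times\bP^1)$ has fiber $i_*K_Y^{\otimes(1-p)/2}$ at $0$, where $K_Y=\Omega^n_Y$.
\end{enumerate}
\end{Th}

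\subsection{The proof and its relation to earlier work}\label{ss:method}
The only earlier proof known to us is that of \cite{bktv}. It starts from a central extension of $\operatorname{Aut}(A_h)$ by the loop group of $\bG_m$, extracts from it actions over the formal disk and over $\bA^1_t$, and joins them using Drinfeld's descent theorem and Beauville--Laszlo gluing. Uniqueness rests on an order-by-order study of automorphisms of $A_h$, through the Cartier operator and Milne's exact sequence. Part (2) uses the structure of $G_0$ and the \'etale cohomology of $\operatorname{Sp}(2n)$. Part (4) relies on the Basic Lemma of Bogdanova and Vologodsky, whose proof takes up almost half of \cite{bv}. Lagrangians are quantized last.

We quantize Lagrangians first. Suppose that an $A$-module $V$ has no $h$-torsion and that the $y_i$ kill $V/hV$. Then the operators $\partial_i=y_i/h$ act on $V$, so $V$ is a module over a matrix algebra. A generating function reduces every restricted Lagrangian to this case. Hence two quantizations of a Lagrangian over $\bP^1$ differ by a line bundle, and fixing the degree and the fiber at $\infty$ removes all ambiguity (Proposition \ref{pr:lagr}). The quantized graph of $g\in G_0$ is an invertible bimodule $M_g$, and $M_g\otimes M_{g'}\simeq M_{gg'}$ by uniqueness. This proves Theorem \ref{th:action} and most of Theorem \ref{th:global}. For (4) we run the same argument on the double cover $h=s^2$, with an isotropic subscheme in place of a Lagrangian. For (2) and (11), self-duality determines the fiber at $0$ up to a sign, and a determinant fixes the sign.

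Several of the ingredients are known. Mundinger \cite[\S\S 2.3, 3.2]{mu} put restricted Lagrangians in normal form by conjugating with an exponential of $f/h$, and observed that adjoining the $y_i/h$ to $A_h$ gives an Azumaya algebra; see also \cite[\S 6.8]{bktv}. This is the closest precedent for Section \ref{ss:lagr}. Rigidification at $\infty$, the anti-involution $*$ and the form $\beta$ below come from \cite{bktv}, where the first of these serves to prove uniqueness. The idea of seeking a canonical lattice for the algebra $\cD\otimes\cB^{\op}$ of Section \ref{ss:outside} is from \cite{bv}. Gluing a quantization from quantized graphs is the method of Kashiwara \cite{ka} and Polesello--Schapira \cite{ps}; compare \cite{do} for Weyl algebras. Generating functions in mixed coordinates are classical \cite[\S\S 41, 48]{ar}. The rescaling by $\sqrt h$ is suggested by the theory of isotropic states, which goes back to Boutet de Monvel; see \cite{guw}. What we add is the derivation of existence from the rigidity of Lagrangian modules, together with the resulting proofs of (2), (4) and (11).

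\subsection{Conventions}\label{ss:conventions}
For an affine morphism $X\to T$ we write $\cO_X$ also for its direct image. For a vector bundle $V$ on $\bP^1_T$, the restrictions to the two sections are $V_0$ and $V_\infty$, and $\deg V$ is a locally constant function on $T$. We put $V(k)=V\otimes\cO(k\cdot[0])$, so that $V(k)=V$ over $\bA^1_t$.

A \textit{quasi-coherent sheaf of abelian categories} on $Z$ assigns to each $\Spec R\to Z$ an $R$-linear Grothendieck category, compatibly with base change. We use the following general facts.
\begin{itemize}
\item Such sheaves satisfy fpqc descent \cite[Corollary D.6.8.4]{sag}.
\item Linear equivalences $\cB\lmod\to\cB'\lmod$ are the same as invertible bimodules. One has $\cB\lmod\otimes\cB'\lmod=(\cB\otimes\cB')\lmod$ and $(\cB\lmod)^\vee=\cB^{\op}\lmod$.
\item A line bundle of degree $0$ on $\bP^1_T$ is pulled back from $T$.
\item (Jacobson's identity.) If $\partial$ is a derivation of a commutative $\bF_p$-algebra and $\phi$ is an element of it, then $(\partial+\phi)^p=\partial^p+\partial^{p-1}(\phi)+\phi^p$ as operators.
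\end{itemize}
From \cite{bktv}, \cite{bk}, \cite{bv} and \cite{mu} the proofs use only definitions.

\section{Differential geometry of pseudo-smooth schemes}

\subsection{Local structure}
We begin with a standard fact about $p$-bases.

\begin{lm}\label{lm:basis}
Let $X$ be pseudo-smooth, and let $z_1,\dots,z_m$ be functions whose differentials form a basis of $\Omega^1_X$. Then the monomials $z^I$, $0\le I_j<p$, form a basis of $\cO_X$ over $\cO_{X^\lp}$.
\end{lm}
\begin{proof}
We may assume that $X=\Spec B$ and $X^\lp=\Spec R$. The derivations $\partial_j$ dual to the $dz_j$ are $R$-linear. Given a relation $\sum r_Iz^I=0$, take $I$ of largest degree with $r_I\neq0$ and apply $\partial^I$. We get $I!\,r_I=0$, a contradiction.

The ring $B$ is finite over its subring $R_1=R[z]$, and $\Omega^1_{B/R_1}=0$. For a residue field $\kappa$ of $R_1$, the algebra $B\otimes_{R_1}\kappa$ is therefore \'etale, hence spanned by $p$-th powers. These lie in the image of $\kappa$. So $B=R_1$ by Nakayama's lemma.
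\end{proof}

\begin{df}
A \textit{disk} of dimension $m$ over $T$ is a $T$-scheme which, Zariski locally on $T$, is the spectrum of $\cO_T[z_1,\dots,z_m]/(z_j^p-c_j)$ with $c_j\in\cO_T$. A \textit{symplectic disk} is a disk of dimension $2n$ with a restricted symplectic structure. A \textit{Lagrangian} in it is a closed subscheme $L$ which is a disk of dimension $n$ over $T$ and satisfies $[\eta]|_L=0$.
\end{df}

A disk $X$ over $T$ is pseudo-smooth, with $X^\lp=T$. Conversely, by Lemma \ref{lm:basis} a pseudo-smooth $S$-scheme $X$ is a disk over $X^\lp$, and its de Rham complexes over $S$ and over $X^\lp$ coincide.

\begin{rem}\label{rem:twist}
The lemma shows that $\cO_{X^\lp}$ is locally a direct summand of $\cO_X$. Hence $X\mapsto X^\lp$ commutes with base change in $S$ and with products over $S$. If $X_1\to X$ is \'etale, then the basis $z^I$ pulls back to a basis, so $X_1=X\times_{X^\lp}X_1^\lp$.
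\end{rem}

\subsection{Darboux lemma}
\textit{Darboux coordinates} on a symplectic disk $X\to T$ are functions $x_i,y_i$, $1\le i\le n$, with $[\eta]=[\sum y_idx_i]$. Their differentials form a basis of $\Omega^1_X$, since $\omega$ is non-degenerate. They form a \textit{frame} if moreover $x_i^p=y_i^p=0$. By Lemma \ref{lm:basis}, a frame is the same as an isomorphism of symplectic disks $X\simeq\Spec A_0\times T$. The next statement is due to \cite{bk} for frames and to \cite{bktv} for coordinates. We prove it by Newton's method.

\begin{lm}\label{lm:darboux}
Darboux coordinates exist \'etale locally on $T$. Frames exist fppf locally on $T$, and so form a $G_0$-torsor.
\end{lm}
\begin{proof}
We may assume that $T$ is affine, that $\cO_X$ has a presentation as in the definition, and that $[\eta]$ is represented by a form $\eta$. The \textit{error} of a tuple of functions $(x_i,y_i,f)$ is the form $\eta-\sum y_idx_i-df$. If the $dx_i,dy_i$ form a basis, write the error as $\sum(b_idx_i-a_idy_i)$. Then
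\begin{equation}\label{eq:newton}
\textstyle\bigl(x_i+a_i,\ y_i+b_i,\ f-\sum a_iy_i\bigr)\quad\text{has error}\quad-\sum b_i\,da_i .
\end{equation}
The tuples with error zero are represented by a finitely presented affine $T$-scheme $Z$. By \eqref{eq:newton}, points of $Z$ lift along square-zero extensions. So $Z$ is smooth over $T$.

To see that $Z\to T$ is surjective, let $T$ be the spectrum of an algebraically closed field $\kappa$. Then $\cO_X=\kappa[z]/(z_j^p)$ has a nilpotent maximal ideal $\fm$. Choose generators $x_i,y_i$ of $\fm$ with $\omega\equiv\sum dy_i\wedge dx_i$ modulo $\fm$. Modulo $\fm^2\Omega^1$, the form $\eta-\sum y_idx_i$ equals $\sum c_jdz_j+\sum c_{jk}z_jdz_k$ with $(c_{jk})$ symmetric, and this is exact because $p>2$. So some tuple has error in $\fm^2\Omega^1$. For $r\geq2$, the step \eqref{eq:newton} moves an error in $\fm^r\Omega^1$ into $\fm^{2r-1}\Omega^1$ and keeps the differentials a basis. After finitely many steps the error is zero.

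A smooth surjection has sections \'etale locally, which proves the first claim. For the second, adjoin to $\cO_T$ elements $a_i,b_i$ with $a_i^p=x_i^p$ and $b_i^p=y_i^p$. Then $(x_i-a_i,\,y_i-b_i)$ is a frame.
\end{proof}

\section{The sheaf of algebras $\cA$ and its Lagrangian modules}

\subsection{Matrix algebras}
The operators $x_i,\partial_i$ on $C$ satisfy
\begin{equation}\label{eq:weyl}
[x_i,x_j]=[\partial_i,\partial_j]=0,\qquad[\partial_i,x_j]=\delta_{ij},\qquad x_i^p=\partial_i^p=0 .
\end{equation}
These relations present $\End(C)$. Indeed, the algebra they define is spanned by the $p^{2n}$ monomials $x^I\partial^J$, and a nonzero sum $\sum f_J(x)\partial^J$ does not kill $x^J$ if $J$ has least degree among the indices with $f_J\ne0$. It follows that
\begin{equation}\label{eq:degA}
\cA=\textstyle\bigoplus_{I,J}x^I\partial^J\cdot\cO(-|J|),\qquad\deg\cA=-p^{2n}\cdot n(p-1)/2 .
\end{equation}
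Let $\beta(f,f')$ be the coefficient of $(x_1\cdots x_n)^{p-1}$ in $ff'$. This is a perfect symmetric form on $C$. Transposition with respect to $\beta$ fixes $x_i$ and sends $\partial_i$ to $-\partial_i$, so it preserves $\cA$.

Let $\cE$ be an Azumaya algebra of rank $r^2$. A \textit{splitting module} is an $\cE$-module which is a vector bundle of rank $r$. By Morita theory, if $V$ and $V'$ are splitting modules, then $N=\underline{\Hom}_\cE(V,V')$ is a line bundle, its formation commutes with base change, and $V\otimes N\simeq V'$.

\begin{lm}\label{lm:rigid}
Let $V,V'$ be splitting modules for an Azumaya algebra $\cE$ of rank $r^2$ on $\bP^1_T$. Then $\deg V'-\deg V=rk$ for a locally constant integer $k$. The restriction map
\[
\Hom_\cE(V(k),V')\to\Hom_{\cE_\infty}(V_\infty,V'_\infty)
\]
is bijective, and isomorphisms correspond to isomorphisms.
\end{lm}
\begin{proof}
Take $k=\deg N$. The line bundle $N(-k)$ is pulled back from $T$.
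\end{proof}

\subsection{Twistor differential operators}\label{ss:tdo}
We recall two definitions from \cite[\S\S 3.2, 3.3]{bktv}.

\begin{constr}\label{con:tdo}
Let $Y$ be pseudo-smooth, and let $\cD_Y$ be its sheaf of crystalline differential operators. The algebra $\cD_{Y,\bP^1}$ is glued from two subalgebras of $\cD_Y[h^{\pm1}]$. Over $\bA^1_h$ it is generated by $\cO_Y[h]$ and the elements $hv$, where $v$ is a vector field. Over $\bA^1_t$ it is generated by $\cD_Y[t]$ and the central elements $h^p(v^p-v^{[p]})$. It is a sheaf of algebras on $(T^*Y)^\lp\times\bP^1$, with the $p$-th power of the function $v$ on $T^*Y$ acting as $h^p(v^p-v^{[p]})$.

Let $x_i$ be local coordinates on $Y$ and $y_i$ the dual coordinates on $T^*Y$. By Lemma \ref{lm:basis} and the PBW theorem, $\cD_{Y,\bP^1}$ has the following presentations. Over $\bA^1_h$ the generators are $x_i$ and $h\partial_i$, and their $p$-th powers are the functions $x_i^p$ and $y_i^p$. Over $\bA^1_t$ the generators are $x_i$ and $\partial_i$, with $p$-th powers $x_i^p$ and $t^py_i^p$. The only other relations are the usual commutation relations. In particular the fiber at $0$ is $\cO_{T^*Y}$, and the fiber at $\infty$ acts on $\cO_Y\otimes_{\cO_{Y^\lp}}\cO_{(T^*Y)^\lp}$.
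\end{constr}

\begin{constr}\label{con:reduction}
Let $(X,[\eta])$ be a symplectic disk over $T$. Where $[\eta]$ is represented by a form $\eta$, the algebra $\cD=\cD_{X,[\eta]/h}$ on $\bP^1_T$ is the quotient of $\cD_{X,\bP^1}$ by the relations $h^p(v^p-v^{[p]})=\eta(v)^p$. The quotients for two representatives $\eta_1,\eta_2$ are identified by $f\mapsto f$, $hv\mapsto hv+(\eta_1-\eta_2)(v)$, which respects the relations by Jacobson's identity. These identifications are compatible with the isomorphism $\cD_\infty\simeq\underline{\End}_{\cO_T}(\cO_X)$ and with the surjection
\begin{equation}\label{eq:graph}
\cD_0\to\cO_X,\qquad f\mapsto f,\quad hv\mapsto\eta(v).
\end{equation}
\end{constr}

\subsection{Models}
\begin{df}
Let $X\to T$ be a symplectic disk. Consider triples consisting of a quasi-coherent algebra $\cB$ on $\bP^1_T$, an isomorphism $\cB_0\simeq\cO_X$, and a $\cB_\infty$-module $E$. A frame defines such a triple, with $\cB=\cA_T$ and $E=C\otimes\cO_T$, and we call it \textit{standard}. A \textit{model} of $X$ is a triple which is isomorphic to a standard one fppf locally on $T$.
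\end{df}

\begin{example}\label{ex:models}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The tensor product of models of $X_1$ and $X_2$ is a model of $X_1\times_TX_2$.
\item If $(\cB,E)$ is a model of $(X,[\eta])$, then $(\cB^{\op},E^\vee)$ is a model of $(X,-[\eta])$. For the standard model of a frame $(x,y)$, transposition and $\beta$ identify $(\cB^{\op},E^\vee)$ with the standard model of the frame $(x,-y)$.
\item For $\lambda\in\cO(T)^\times$, let $\chi_\lambda$ be the automorphism of $\bP^1_T$ with $\chi_\lambda^*h=\lambda h$. Then $\chi_\lambda^*$ takes models of $(X,\lambda[\eta])$ to models of $(X,[\eta])$. Indeed, it preserves the subsheaf $\cA\subset\End(C)\otimes\cO$, fixes $x_i$ and multiplies $y_i$ by $\lambda$.
\item The algebra $\cD_{Y,\bP^1}$, with the structures at $0$ and $\infty$ given in Construction \ref{con:tdo}, is a model of $T^*Y\to(T^*Y)^\lp$. After adjoining $p$-th roots $a_i,b_i$ of $x_i^p,y_i^p$ to the base, the generators $x_i-a_i$ and $\partial_i-tb_i$ identify it with a standard model.
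\end{enumerate}
\end{example}

\subsection{Quantization of Lagrangians}\label{ss:lagr}
For a ring $R$ we write $C_R$, $A_R$ and $A_0(R)$ for the tensor products with $R$ over $\bF_p$. If $u\in\GL(C)(R[h^{\pm1}])$ normalizes $A_R$, let $\bar u$ be the automorphism of $A_0(R)$ induced by $a\mapsto uau^{-1}$.

\begin{lm}\label{lm:normal}
Let $I\subset A_0(R)$ be the ideal of a Lagrangian $L$. Zariski locally on $\Spec R$ there is an element $u\in\GL(C)(R[h^{\pm1}])$ which normalizes $A_R$, has determinant in $\bF_p^\times$, and satisfies $I=(\bar u(y_1),\dots,\bar u(y_n))$.
\end{lm}
\begin{proof}
\textit{Step 1: reduction to a graph.} For $n=1$ define the Fourier transform $\Phi$ by
\[
\Phi(x^j)=h^{(1-p)/2}\,y^j(x^{p-1}),\qquad 0\le j<p .
\]
Its matrix is antidiagonal, with entries in $\bF_p^\times\cdot h^{j-(p-1)/2}$. So $\det\Phi\in\bF_p^\times$. Clearly $\Phi x=y\Phi$, and $[y^j,x]=jhy^{j-1}$ gives $\Phi y=-x\Phi$. For general $n$ and $\Sigma\subset\{1,\dots,n\}$, let $\Phi_\Sigma$ be the Fourier transform in the variables indexed by $\Sigma$. It normalizes $A_R$, and $\bar\Phi_\Sigma$ preserves $[\eta]$.

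Fix a point of $\Spec R$, with residue field $\kappa$. The tangent space $\ell\subset\kappa^{2n}$ of the fiber of $L$ is a Lagrangian subspace. Choose $\Sigma$ so that the forms $x_i|_\ell$, $i\notin\Sigma$, are a basis of the span of all the $x_i|_\ell$. Then the $x_i$ for $i\notin\Sigma$ and the $y_i$ for $i\in\Sigma$ are coordinates on $\ell$. Indeed, if they vanish on $v\in\ell$, then all $x_i(v)$ vanish and $0=\omega(v,-)|_\ell=\sum_{i\notin\Sigma}y_i(v)\,x_i|_\ell$, so $v=0$.

After replacing $I$ by $\bar\Phi_\Sigma^{-1}(I)$ we may thus assume that $C_R\to\cO_L$ is surjective at our point. Both sides are locally free of rank $p^n$, so after shrinking $\Spec R$ this map is bijective. The condition $[\eta]|_L=0$ now says that $I=(y_i-\partial_if)$ for some $f\in C_R$. Moreover $(\partial_if)^p=0$, because $y_i^p=0$.

\textit{Step 2: the exponential of $tf$.} The operators $x_i$ and $\nabla_i=\partial_i-t\,\partial_if$ on $C_R[t]$ satisfy \eqref{eq:weyl}, since $\nabla_i^p=-t\,\partial_i^pf-t^p(\partial_if)^p=0$ by Jacobson's identity. By Morita theory, multiplication is an isomorphism $C\otimes N\to C_R[t]$, where $N$ is the common kernel of the $\nabla_i$. Setting $x=0$ gives $N\simeq R[t]$. So there is $\varepsilon\in C_R[t]$ with
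\[
\varepsilon|_{x=0}=1,\qquad\partial_i\varepsilon=t\,(\partial_if)\,\varepsilon .
\]
Multiplication by $\varepsilon$ is unitriangular, commutes with the $x_i$, and conjugates $y_i$ to $y_i-\partial_if$. For the original ideal we can take $u=\Phi_\Sigma\,\varepsilon$.
\end{proof}

\begin{df}
Let $(\cB,E)$ be a model of $X$ and let $L\subset X$ be a Lagrangian. An \textit{$L$-module} is a $\cB$-module $V$ which is a vector bundle of rank $p^n$ on $\bP^1_T$, such that the ideal of $L$ kills $V_0$, together with an isomorphism of $\cB_\infty$-modules $V_\infty\simeq E$. We call this isomorphism the \textit{rigidification}.
\end{df}

\begin{pr}\label{pr:lagr}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $V,V'$ are $L$-modules, then $\deg V'-\deg V=p^nk$ for a locally constant integer $k$, and a $\cB$-linear map $V(k)\to V'$ is determined by its fiber at $\infty$. There is a unique isomorphism $V(k)\simeq V'$ that respects the rigidifications.
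\item There is an $L$-module $V_L$ of degree $0$. Its fiber $(V_L)_0$ is a line bundle on $L$.
\item If the model is standard, then Zariski locally on $T$ the restriction of $V_L$ to $\bA^1_t$ is isomorphic to $C\otimes\cO$ as a rigidified module.
\end{enumerate}
\end{pr}
\begin{proof}
Part (a) is fppf local on $T$. Given (a), local solutions of (b) carry a unique descent datum, so (b) is local too. We may therefore assume that $T=\Spec R$, that the model is standard, and that $u$ is as in Lemma \ref{lm:normal}.

Glue $V_L$ from the submodules $C_R[t]$ and $uC_R[h]$ of $C_R[h^{\pm1}]$. It is an $\cA$-module because $u$ normalizes $A_R$. It has degree $0$ because $\det u$ is constant. Its fibers are $C_R$ at $\infty$ and $A_0(R)/I$ at $0$. This proves (b) and (c).

The Azumaya algebra $\cE=\underline{\End}_\cO(V_L)$ equals $\cA_T$ over $\bA^1_t$. Over $\bA^1_h$ it is generated by the elements $ux_iu^{-1}\in A_R$ and $h^{-1}uy_iu^{-1}$. Let $V$ be any $L$-module. The elements $uy_iu^{-1}$ reduce to $I$, so they map $V$ into $hV$. Hence $V\subset V[h^{-1}]$ is stable under $\cE$, and is a splitting module for it. An $\cA$-linear map between $L$-modules is $\cE$-linear, as one sees after inverting $h$. So (a) follows from Lemma \ref{lm:rigid}.
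\end{proof}

By uniqueness, $V_L$ commutes with arbitrary base change in $T$.

\subsection{Kernels}
Let $(\cB,E)$ and $(\cB',E')$ be two models of the same symplectic disk $X$. Then $\cB'\otimes\cB^{\op}$ is a model of $(X,[\eta])\times_T(X,-[\eta])$, in which the diagonal $\Delta$ is a Lagrangian.

\begin{df}
A \textit{kernel} is a $\Delta$-module over $\cB'\otimes\cB^{\op}$. Explicitly, it is a $(\cB',\cB)$-bimodule $M$ which is a vector bundle of rank $p^{2n}$, such that the two actions of $\cO_X$ on $M_0$ agree, together with a bimodule isomorphism $M_\infty\simeq E'\otimes E^\vee$. It is \textit{normalized} if $\deg M=\deg\cA$.
\end{df}

By Proposition \ref{pr:lagr} and \eqref{eq:degA}, there is a normalized kernel, unique up to a unique isomorphism:
\[
M(\cB',\cB):=V_\Delta\bigl(-n(p-1)/2\bigr).
\]
For example, $M(\cB,\cB)=\cB$.

\begin{lm}\label{lm:kernel}
Let $M=M(\cB',\cB)$.
\begin{enumerate}[label=\textup{(\alph*)}]
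\item The bimodule $M$ is invertible. Near any point with $h=0$ it is the bimodule of an algebra isomorphism $\cB\simeq\cB'$ that induces the identity on $\cO_X$.
\item If a $\cB$-module $V$ is a vector bundle, then $M\otimes_\cB V$ is a vector bundle of the same rank and degree. The same holds for right $\cB'$-modules, and for modules on the double cover $h=s^2$ of $\bP^1_T$.
\end{enumerate}
\end{lm}
\begin{proof}
(a) Over $\bA^1_t$ the bimodule $M$ is a splitting module for $\cB'\otimes\cB^{\op}$. Locally on $T$ it is thus a matrix algebra tensored with a line bundle, and so it is invertible. At a point with $h=0$, lift a local generator of the line bundle $M_0$ on $X$ to a section $m$ of $M$. The maps $\cB'\to M\leftarrow\cB$ given by $m$ are maps of vector bundles that are bijective at this point, hence near it. The isomorphism $\phi$ defined by $mb=\phi(b)m$ has the required property.

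(b) By the proof of (a), only the degree needs to be checked. We may assume that $T$ is the spectrum of an algebraically closed field $\kappa$, so that both models are standard. Line bundles on $\bA^1_\kappa$ are trivial. Hence $M$, with its rigidification, is a subsheaf of $\End(C)\otimes\kappa(h)$ which equals $\cA$ away from $0$. Near $0$ it equals $m\cA=\cA m$, where $m$ is now an invertible rational matrix.

Then $M\otimes_\cA V$ is the subsheaf of the generic fiber of $V$ which equals $V$ away from $0$ and $mV$ near $0$. This generic fiber is a sum of, say, $r$ copies of $C\otimes\kappa(h)$. So the degree changes by $-r\ord_0\det m$. Taking $V=\cA$ and using that $M$ is normalized, we find $\ord_0\det m=0$. The same computation applies on the right and over $\kappa(s)$.
\end{proof}

\begin{cor}\label{cor:product}
There are unique isomorphisms respecting the rigidifications
\begin{equation}\label{eq:product}
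M(\cB'',\cB')\otimes_{\cB'}M(\cB',\cB)\iso M(\cB'',\cB),\qquad M(\cB',\cB)\otimes_\cB V_L\iso V'_L,
\end{equation}
where $V'_L$ is the $L$-module of degree $0$ over $\cB'$. These products are associative and commute with base change.
\end{cor}
\begin{proof}
By Lemma \ref{lm:kernel}, the sources are a normalized kernel and an $L$-module of degree $0$. All the claims follow from Proposition \ref{pr:lagr}(a).
\end{proof}

\section{Action of $G_0$ on $\cA\lmod$}

\subsection{Main Theorem}
For $g\in G_0(R)$, let $\cA^g$ be the standard model of $\Spec A_0(R)$ attached to the frame $(g(x_i),g(y_i))$. Put $M_g=M(\cA^1,\cA^g)$. This is an invertible $\cA_R$-bimodule, with $(M_g)_\infty=\End(C)\otimes R$ and
\begin{equation}\label{eq:center}
ma=g(a)m\qquad\text{for } m\in(M_g)_0,\ a\in A_0(R).
\end{equation}
If a Lagrangian $L$ has ideal $I$, let $gL$ be the one with ideal $g(I)$. Then $M_{g'}$ is also the normalized kernel $M(\cA^g,\cA^{gg'})$, and $V_L$ is also the $gL$-module of degree $0$ over $\cA^g$. So \eqref{eq:product} gives associative products
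\begin{equation}\label{eq:Gproduct}
M_g\otimes_\cA M_{g'}\iso M_{gg'},\qquad M_g\otimes_\cA V_L\iso V_{gL}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:action}]
An action of $H$ on $\cA\lmod$ is an invertible bimodule $M$ on $\bP^1_H$ with an associative isomorphism $p_1^*M\otimes_\cA p_2^*M\simeq\mathrm{mult}^*M$ on $\bP^1_{H\times H}$. A trivialization over $\infty$ is an isomorphism $M_\infty\simeq\End(C)\otimes\cO_H$ compatible with this product. The condition on the center is \eqref{eq:center}, where $g\in G_0(H)$ is the given homomorphism. So $M_g$, with the product \eqref{eq:Gproduct}, is an action of the required kind.

Let $M$ be another one. Being invertible, $M$ is locally a finite projective $\cA$-module, hence a vector bundle. Its rank is $p^{2n}$, as one sees at $\infty$. So $M$ is a kernel, and there is a unique rigidified isomorphism $M\simeq M_g(k)$, with $k\colon H\to\bZ$ locally constant. Comparing degrees in the product shows that $k$ is a homomorphism. It is bounded because $H$ is quasi-compact, and therefore $k=0$. The isomorphism $M\simeq M_g$ respects the products, since it does so at $\infty$.
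\end{proof}

\subsection{Restriction to $h=0$}
A bilinear form on an $\cO_L$-module is \textit{balanced} if $\langle av,w\rangle=\langle v,aw\rangle$ for all $a\in\cO_L$. A \textit{volume form} on a vector bundle is a trivialization of its determinant.

\begin{pr}\label{pr:zero}
There are the following data, compatible with base change in $R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each Lagrangian $L\subset\Spec A_0(R)$, a volume form and a perfect balanced form on the $R$-module $(V_L)_0$.
\item For each $g\in G_0(R)$, a generator $e_g$ of the $A_0(R)$-module $(M_g)_0$.
\end{enumerate}
One has $e_ge_{g'}=e_{gg'}$, and multiplication by $e_g$ is an isomorphism $(V_L)_0\to(V_{gL})_0$ that preserves both forms.
\end{pr}
\begin{proof}
\textit{The forms.} Fix a volume form on $C$. Since $\det V_L$ has degree $0$, this form extends uniquely from $\infty$ to a volume form on $V_L$.

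Let $a\mapsto a^*$ be the anti-involution of $\cA$ that combines transposition with $\iota$. Thus $h^*=-h$, $x_i^*=x_i$ and $y_i^*=y_i$, and $*$ is the identity on $A_0$. It makes $\iota^*V_L^\vee$ a left $\cA$-module. This is an $L$-module of degree $0$, rigidified by $\beta$, so it is uniquely isomorphic to $V_L$. In other words, there is a perfect pairing $\langle-,-\rangle$ of $\iota^*V_L$ with $V_L$ which equals $\beta$ at $\infty$ and satisfies $\langle av,w\rangle=\langle v,a^*w\rangle$. Its discriminant is a function on $\bP^1_R$, and so it equals the discriminant of $\beta$. Restricting to $h=0$ gives (a).

\textit{The involution on kernels.} Similarly, $\iota^*M_g$ with its two actions exchanged by $*$ is a normalized kernel for $g^{-1}$, rigidified by transposition. This gives a bijection $m\mapsto m^*$ from $M_g$ to $M_{g^{-1}}$, covering $\iota$, with $(amb)^*=b^*m^*a^*$. We have
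\begin{equation}\label{eq:star}
(mm')^*=m'^*m^*,\qquad\langle mv,w\rangle=\langle v,m^*w\rangle .
\end{equation}
Indeed, each identity compares two homomorphisms between normalized kernels, or between $gL$-modules of degree $0$. Both identities hold at $\infty$, so Proposition \ref{pr:lagr}(a) applies.

\textit{The generators.} Call a generator $e$ of $(M_g)_0$ \textit{unitary} if $e^*e=1$. For any generator $e$, the element $e^*e\in A_0(R)$ is a unit and $(ea)^*(ea)=a^2e^*e$. Since $p$ is odd and $A_0(R)\to R$ has nilpotent kernel, the unitary generators form a $\mu_2$-torsor over $\Spec R$. By \eqref{eq:star}, a product of unitary generators is unitary, and a unitary $e$ gives an isometry $(V_L)_0\to(V_{gL})_0$. The two discriminants agree, so the determinant $d_L(e)$ of this isometry lies in $\mu_2(R)$.

We claim that $d(e):=d_L(e)$ does not depend on $L$. As $\mu_2$ is \'etale, it suffices to check this over an algebraically closed field $\kappa$. As in the proof of Lemma \ref{lm:kernel}, realize $M_g$ inside $\End(C)\otimes\kappa(h)$, and $V_L$, $V_{gL}$ inside $C\otimes\kappa(h)$, so that they are the constant rigidified sheaves over $\bA^1_t$. The units of $\kappa[t]$ are constant. Hence the product \eqref{eq:Gproduct} is matrix multiplication, and the volume forms are those of $C$. So $d_L(e)$ is the value at $h=0$ of $\det m$, for any local section $m$ of $M_g$ lifting $e$. This proves the claim.

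Since $p^n$ is odd, $d(-e)=-d(e)$. So there is exactly one unitary generator $e_g$ with $d(e_g)=1$. Finally $d(ee')=d(e)d(e')$, whence $e_ge_{g'}=e_{gg'}$.
\end{proof}

\subsection{Restriction to the formal disk}\label{ss:formal}
This subsection serves only to compare our construction with $\QCoh_h$, which is defined in \cite[\S 1.6]{bktv} through loop groups. Let $\Lambda(R)\subset R((h))^\times$ be the group generated by the locally constant powers of $h$ and by the units of $R[t]$ that equal $1$ at $t=0$. The definition uses Contou-Carr\`ere's decomposition $R((h))^\times=\Lambda(R)\times R[[h]]^\times$ \cite{cc}.

Put $A_h(R)=A\otimes_{\bF_p[h]}R[[h]]$. For $g\in G_0(R)$, let $\widetilde G_g$ consist of the elements of $\GL(C)(R((h)))$ that normalize $A_h(R)$ and induce $g$ modulo $h$. Let $\widehat G_g$ be the fppf quotient $\widetilde G_g/\Lambda$. These are the fibers of an extension $\widehat G$ of $G_0$ by $A_h^\times$. The group $G_0$ acts on $A_h\lmod$ through the bimodules $\widehat G_g\times^{A_h^\times}A_h$, and $\QCoh_h$ is the twist of $A_h\lmod$ by the torsor of frames.

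\begin{pr}\label{pr:formal}
The sheaf of generators of the $h$-adic completion $\widehat M_g$ is isomorphic to $\widehat G_g$, compatibly with products and with the two actions of $A_h^\times$. Hence the action above is the restriction of the action of Theorem \ref{th:action}.
\end{pr}
\begin{proof}
By Proposition \ref{pr:lagr}(c), locally on $\Spec R$ there is a rigidified isomorphism $M_g\simeq\cA_R$ over $\bA^1_t$. It is unique up to an element of $\Lambda(R)$. It embeds $\widehat M_g$ in $\End(C)\otimes R((h))$, and by Lemma \ref{lm:kernel}(a) it takes generators to elements of $\widetilde G_g$. This defines the map. It respects products, because the product of two rigidified trivializations is again one. It is injective, because $\Lambda\cap A_h^\times=1$.

Let $u\in\widetilde G_g$. The bimodule $uA_h(R)$ is free of rank $p^{2n}$ over $R[[h]]$, and its reduction satisfies \eqref{eq:center}. As in the proof of Proposition \ref{pr:lagr}, locally on $\Spec R$ it is a splitting module for the same matrix algebra over $R[[h]]$ as $\widehat M_g$. So the two bimodules differ by an invertible $R[[h]]$-module, which is trivial locally on $\Spec R$. Hence $uA_h(R)=c\,\widehat M_g$ with $c\in R((h))^\times$, and we may take $c\in\Lambda(R)$. Then $c^{-1}u$ is a generator of $\widehat M_g$, which proves surjectivity.
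\end{proof}

\section{Canonical twistor categorical quantization of $(X,[\eta])$}

\subsection{Construction and first properties}
\begin{constr}\label{con:Q}
Let $X\to T$ be a symplectic disk, and let $U\to\bP^1_T$ be an affine scheme. An object of $\fQ_X(U)$ consists of the following data.
\begin{itemize}
\item For each $T$-scheme $T_1$ and each model $\cB$ of $X_{T_1}$, a quasi-coherent module $F_\cB$ over the pull-back of $\cB$ to $U\times_TT_1$.
\item For each pair of models over $T_1$, an isomorphism $M(\cB',\cB)\otimes_\cB F_\cB\simeq F_{\cB'}$.
\end{itemize}
These data must be compatible with pull-back in $T_1$ and with the products \eqref{eq:product}.

If $X$ has a model $\cB$ over $T$ itself, then $F\mapsto F_\cB$ is an equivalence
\begin{equation}\label{eq:eval}
\fQ_X\iso\cB\lmod .
\end{equation}
In general, by Lemma \ref{lm:darboux} there is a model $\cB$ over some fppf cover of $T$. For any such cover and model, evaluation identifies $\fQ_X$ with the sheaf obtained from $\cB\lmod$ and the descent datum $M(p_1^*\cB,p_2^*\cB)$. So $\fQ_X$ is a quasi-coherent sheaf of abelian categories, and it commutes with base change in $T$.
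\end{constr}

For a restricted symplectic $S$-scheme $X$ we apply this to the disk $X\to X^\lp$. If the cover is the torsor of frames, with its standard model, then the descent datum is given by the $M_g$. So $\fQ_X$ is the twist of $\cA\lmod$ by this torsor, for the action of Theorem \ref{th:action}. By the uniqueness in that theorem it is the sheaf defined in \cite{bktv}.

\begin{proof}[Proof of Theorem \ref{th:global}, except for \textup{(4)} and \textup{(11)}]
(1) By Remark \ref{rem:twist}, both operations are base changes of the disk $X\to X^\lp$.

(2) By Proposition \ref{pr:zero}, we have $(M_g)_0=A_0(R)e_g$ with $e_ga=g(a)e_g$ and $e_ge_{g'}=e_{gg'}$. So at $h=0$ the action is the one induced by the action of $G_0$ on the algebra $A_0$. The twist of $A_0$ by the torsor of frames is $\cO_X$.

(3) This is Proposition \ref{pr:formal}.

(5) Apply \eqref{eq:eval} to Example \ref{ex:models}(d).

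(6) For each model, $E\otimes-$ is an equivalence $\cO\lmod\to\cB_\infty\lmod$. The rigidifications of the kernels identify these equivalences for different models, compatibly with products. So they glue.

(7) Choose Darboux coordinates over an \'etale cover $U\to X^\lp$, using Lemma \ref{lm:darboux}. By Lemma \ref{lm:basis}, they identify $X_U$ with the pull-back of the symplectic disk $T^*\bA^n\to(T^*\bA^n)^\lp$ along $q=(x_i^p,y_i^p)$. Now apply (5).

(8) The group $\bG_m$ acts on the disk $X\to X^\lp$, by Remark \ref{rem:twist}. Pull-back by a point $z$ of $\bG_m$ takes models for $[\eta]$ to models for $z^a[\eta]$. By Example \ref{ex:models}(c), pull-back by $(z,\chi_{z^a})$ therefore takes models for $[\eta]$ to models for $[\eta]$. It preserves normalized kernels and, by uniqueness, their products. So $\bG_m$ acts on all the data of Construction \ref{con:Q}, and $\fQ$ is equivariant.

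(9) By Remark \ref{rem:twist}, the disk $X_1\times_SX_2$ is the product of the pull-backs of the disks $X_1$ and $X_2$ to $X_1^\lp\times_SX_2^\lp$. Compute its quantization with the model $\cB_1\otimes\cB_2$. A tensor product over $\cO$ of normalized kernels is a normalized kernel, so the descent datum is the tensor product of those for $X_1$ and $X_2$.

(10) The dual $\fQ_X^\vee$ is glued from the categories $\cB^{\op}\lmod$ by the functors $-\otimes_\cB M(\cB,\cB')$. Viewed as a $(\cB'^{\op},\cB^{\op})$-bimodule, $M(\cB,\cB')$ is the normalized kernel between the models of Example \ref{ex:models}(b). So $\fQ^\vee_{X,[\eta]}\simeq\fQ_{X,-[\eta]}$. The other equivalence follows from Example \ref{ex:models}(c) with $\lambda=-1$.
\end{proof}

\subsection{Restriction to $\bP^1\setminus\{0\}$}\label{ss:outside}
Let $\cB$ be a model of a symplectic disk $X\to T$, and let $\cD$ be as in Construction \ref{con:reduction}. We need a canonical splitting module for $\cD\otimes\cB^{\op}$ over $\bA^1_t$.

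The fiber of $\cD\otimes\cB^{\op}$ at $0$ is $\cD_0\otimes\cO_X$. It has the Poisson bracket induced by $h^{-1}[-,-]$, which does not depend on $\cB$, by Lemma \ref{lm:kernel}(a). Let $I$ be the kernel of the map $\cD_0\otimes\cO_X\to\cO_X$ given by \eqref{eq:graph} and multiplication, and put
\[
J=\{f\in I\mid\{f,I\}\subset I\}.
\]
Let $\pi\colon\bP^1_T\to\bP^1_T$ be the double cover $h=s^2$.

\begin{df}
An \textit{adapted module} is a $\pi^*(\cD\otimes\cB^{\op})$-module $P$ which is a vector bundle of rank $p^{3n}$ and satisfies
\[
I\cdot(P/s^2P)\subset sP/s^2P,\qquad J\cdot(P/s^2P)=0,
\]
together with an isomorphism of modules $P_\infty\simeq\cO_X\otimes E^\vee$.
\end{df}

\begin{lm}\label{lm:adapted}
There is an integer $\delta$, depending only on $n$ and $p$, such that every model $\cB$ has an adapted module $P_\cB$ of degree $\delta$. It is unique up to a unique rigidified isomorphism.
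\end{lm}
\begin{proof}
First let $\cB$ be the standard model of a frame $(x,y)$, and represent $[\eta]$ by $\sum y_idx_i$. Since $y_i^p=0$, the algebra $\cD$ is the twistor reduced Weyl algebra in the $2n$ variables $x_i,y_i$. Put $\xi_i=h\partial_{x_i}$ and $\zeta_i=h\partial_{y_i}$. Let $x_i',y_i'$ be the generators of $\cB^{\op}$, so that $[x'_i,y'_j]=h\delta_{ij}$. Make the following invertible linear change of generators, in which the index $i$ is suppressed:
\[
\begin{array}{lll}
q_1=x-\zeta,\qquad&q_2=y',&q_3=\zeta,\\[2pt]
w_1=\xi-y',&w_2=x'-x+\zeta,\qquad&w_3=\xi-y.
\end{array}
\]
Then $[w_{a,i},q_{a,i}]=h$, and all other pairs commute. Each new generator is a linear combination of commuting old ones, so its $p$-th power is zero.

We have $I=(w_1,w_2,q_3,w_3)$, and we claim that $J=(w_1,w_2)+I^2$. The inclusion $\supset$ holds because $w_1$ and $w_2$ Poisson commute with the generators of $I$. Modulo $(w_1,w_2)+I^2$, an element of $I$ has the form $f=\sum(b_iq_{3,i}+c_iw_{3,i})$, where $b_i,c_i$ are polynomials in $q_1,q_2$. The brackets $\{w_{3,i},f\}=b_i$ and $\{f,q_{3,i}\}=c_i$ lie in $I$ only if they vanish. This proves the claim.

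The two conditions on $P/s^2P$ thus say exactly that $P$ is stable under
\[
q_1,\quad q_2,\quad q_3/s,\qquad w_1/s^2,\quad w_2/s^2,\quad w_3/s .
\]
These elements satisfy \eqref{eq:weyl} in $3n$ pairs of variables, and they generate a matrix algebra over $\cO_T[s]$. It glues with $\pi^*(\cD\otimes\cB^{\op})|_{s\ne0}$ to an Azumaya algebra $\cE$. So adapted modules are the same as rigidified splitting modules for $\cE$, and uniqueness follows from Lemma \ref{lm:rigid}.

The algebra $\cE$ is defined over $\bF_p$, and it is a matrix algebra on each chart. The splitting modules on the two charts are isomorphic on the overlap, because $\operatorname{Pic}(\bG_{m,\bF_p})=0$. Gluing them and choosing a rigidification gives an adapted module over $\bF_p$. Let $\delta$ be its degree. This proves the lemma for standard models, and the general case follows by descent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}\textup{(4)}]
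By Lemma \ref{lm:kernel}, the module $P_{\cB'}\otimes_{\pi^*\cB'}\pi^*M(\cB',\cB)$ is adapted and has degree $\delta$. So there is a unique rigidified isomorphism
\begin{equation}\label{eq:PM}
P_{\cB'}\otimes_{\pi^*\cB'}\pi^*M(\cB',\cB)\iso P_\cB,
\end{equation}
and it is compatible with products of kernels and with base change.

The pull-back of $P_\cB$ under $s\mapsto-s$ is also adapted of degree $\delta$. By uniqueness, this involution lifts to an involution of $P_\cB$ which is the identity at $\infty$ and commutes with \eqref{eq:PM}. Put $\tau=s^{-1}$. Over $\bA^1_t$, write $\pi_*P_\cB=P_\cB^+\oplus P_\cB^-$ for the eigenspace decomposition. The involution is trivial modulo $\tau$, and $\tau$ is not a zero divisor, so $P_\cB^-=\tau P_\cB^+$. Hence $P_\cB=\pi^*P_\cB^+$ on this chart.

Thus $P_\cB^+$ is a vector bundle of rank $p^{3n}$ over $\bA^1_t$, that is, a splitting module for the Azumaya algebra $\cD\otimes\cB^{\op}$. It defines an equivalence $\cB\lmod\to\cD\lmod$. The invariant parts of the isomorphisms \eqref{eq:PM} glue these equivalences to an equivalence $\fQ\simeq\cD\lmod$ over $X^\lp\times\bA^1_t$.
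\end{proof}

\subsection{Canonical quantization of Lagrangian subschemes}
\begin{proof}[Proof of Theorem \ref{th:global}\textup{(11)}]
The map $Y^\lp\to X^\lp$ is a closed embedding. By Lemma \ref{lm:basis}, $Y$ is a Lagrangian in the symplectic disk $X\times_{X^\lp}Y^\lp$ over $Y^\lp$. The modules $V_Y$ for all models, with the products \eqref{eq:product}, form an object of $\fQ(Y^\lp\times\bP^1)$.

The equivalence (2) is given by the generators $e_g$. By Propositions \ref{pr:lagr}(b) and \ref{pr:zero}, it takes the fiber of this object at $0$ to a line bundle $\cL$ on $Y$ such that $F_*\cL$ has a volume form and a perfect balanced form. Here $F\colon Y\to Y^\lp$ is the projection. Direct image along a closed embedding commutes with restriction to $h=0$, so it remains to identify $\cL$.

Put $W=F^*F_*\cL$. It is an invertible module over $\cO_Y\otimes_{\cO_{Y^\lp}}\cO_Y$. Locally this algebra is $\cO_Y[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i^p)$, where the $\epsilon_i=1\otimes z_i-z_i\otimes1$ generate the ideal $\mathfrak d$ of the diagonal. So the associated graded of $W$ for the $\mathfrak d$-adic filtration is $\cL\otimes C(\Omega^1_Y)$, where $C(\Omega^1_Y)$ is the bundle associated with $\Omega^1_Y$ and the graded representation $C$ of $\GL_n$.

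Evaluating on scalar matrices shows that $\GL_n$ acts on $\det C$ by $\det^{p^n(p-1)/2}$, and on the top graded piece of $C$ by $\det^{p-1}$. Put $\mathcal N=\cL\otimes K_Y^{\otimes(p-1)/2}$. The volume form gives
\[
\mathcal N^{\otimes p^n}\simeq\det W\simeq\cO_Y .
\]
Since the form on $W$ is balanced, the orthogonal complement of $\mathfrak dW$ is the submodule killed by $\mathfrak d$. This is the top graded piece $\cL\otimes K_Y^{\otimes(p-1)}$. It pairs perfectly with $W/\mathfrak dW=\cL$, which gives
\[
\mathcal N^{\otimes2}\simeq\cO_Y .
\]
As $p^n$ is odd, these two isomorphisms trivialize $\mathcal N$. So $\cL\simeq K_Y^{\otimes(1-p)/2}$.
\end{proof}

\end{document}
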